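\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\local}{\mathsf{LOCAL}}
\newcommand{\ulocal}{\mathsf{ULOCAL}}
\newcommand{\toast}{\mathsf{TOAST}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\fD}{\mathcal{D}}
\newcommand{\fG}{\mathcal{G}}
\newcommand{\fN}{\mathcal{N}}
\newcommand{\fT}{\mathcal{T}}
\newcommand{\fY}{\mathcal{Y}}
\newcommand{\vol}{\operatorname{vol}}

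\begin{document}
\title{The Exact Threshold for Speeding Up Finitary Factors on Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greb\'ik and Rozho\v{n} proved that locally checkable problems on $\Z^d$, $d\ge2$, have no uniform local complexities between $\log^*(1/\eps)$ and $c\,\eps^{-1/(d-1)}$. We find where this gap ends. For nondecreasing $g$ and problems without inputs, it extends to $\eps^{-1/(d-1)}g(1/\eps)$ if and only if $\sum_k 1/g(2^k)=\infty$. The same test describes the complexity of perfect matching and, with exponent $1$ in place of $1/(d-1)$, of vertex $3$-coloring. We also construct a toast with uniform complexity $(1/\eps)\operatorname{poly}\log(1/\eps)$. This answers two questions of [Greb\'ik, Rozho\v{n}, Adv.\ Math.\ 2023].
\end{abstract}

\section{Introduction}

This paper asks how quickly a finitary factor of iid can solve a local problem on the grid $\Z^d$, $d\ge2$, when the problem has no fast distributed algorithm. We recall the model and what is known, and then list the results.

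\paragraph{Uniform Local Algorithms}
Give every vertex of $\Z^d$ an independent random label. In a \emph{uniform local algorithm}, or finitary factor of iid, each vertex reads the labels in larger and larger balls until it can commit to an output. The radius $R$ at which it stops is the \emph{coding radius}. A locally checkable problem (LCL) is in $\ulocal(t(\eps))$ if such an algorithm solves it almost surely and $\P(R>t(\eps))\le\eps$. Holroyd, Schramm and Wilson \cite{HSW} discovered two very different behaviors: $4$-coloring has complexity $\log^*(1/\eps)$, while $3$-coloring has polynomial complexity.

\paragraph{The Gap}
Greb\'ik and Rozho\v{n} \cite{GR} showed that a gap separates these two behaviors. By their speed-up theorem, complexity $c\,\eps^{-1/(d-1)}$, with a small constant $c$, can always be improved to $O(\log^*1/\eps)$. In the other direction, they solved matching in the grid with added diagonals with complexity $\eps^{-1/(d-1)}2^{O(\sqrt{\log 1/\eps})}$. They also built a \emph{toast}, a hierarchy of finite sets along which many problems can be solved, with complexity $\eps^{-1}2^{O(\sqrt{\log1/\eps})}$. They asked whether these subpolynomial factors can be made polylogarithmic, and what the complexity of perfect matching in $\Z^d$ itself is \cite[Section 8, Questions 3 and 5]{GR}. For the latter, the exponent was only known to lie between $1/(d-1)$ and $1$.

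Later work separated $\mathsf{ffiid}$ from measurable classes \cite{BBLW} and studied which LCLs support finitely dependent processes \cite{CT}. As far as we know, the bounds above have not been improved.

\subsection{Our Contribution}

A \emph{gauge} is a nondecreasing function $g:[1,\infty)\to[1,\infty)$. We call it \emph{summable} if $\sum_k1/g(2^k)<\infty$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $g$ be a gauge. Among LCLs without inputs on $\Z^d$,
\[
\ulocal\big(O(\eps^{-1/(d-1)}g(1/\eps))\big)=\ulocal\big(O(\log^*1/\eps)\big)
\quad\Longleftrightarrow\quad \sum_k\frac1{g(2^k)}=\infty .
\]
Among LCLs with inputs, the two classes are equal whenever $\sum_k1/g(2^k)^2=\infty$.
\end{theorem}

For example, the gap includes $g(x)=\log x\,\log\log x$, but not $g(x)=\log x\,(\log\log x)^{1.01}$. No LCL has uniform complexity $\Theta(\eps^{-1/(d-1)})$. The threshold is attained by classical problems.

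\begin{theorem}\label{thm:problems}
Let $d\ge2$ and let $g$ be a gauge.
\begin{enumerate}
\item Perfect matching of $\Z^d$ is in $\ulocal(O(\eps^{-1/(d-1)}g(1/\eps)))$ if and only if $g$ is summable.
\item Vertex $3$-coloring of $\Z^d$ is in $\ulocal(O(\eps^{-1}g(1/\eps)))$ if and only if $g$ is summable.
\end{enumerate}
\end{theorem}

A perfect matching of $\Z^d$ also solves the matching problem with diagonals. Hence the intermediate problems of \cite[Section 6]{GR}, which pose that problem in coordinate slices, obey the same test with the dimension of the slice in place of $d$.

\begin{theorem}\label{thm:toast}
For every $q$, a $q$-toast of $\Z^d$ can be constructed with uniform complexity $O(\eps^{-1}\log^{11}(1/\eps))$. Hence $\toast\subseteq\ulocal(O(\eps^{-1}\log^{11}(1/\eps)))$.
\end{theorem}

Since $3$-coloring is in $\toast$ \cite{GR}, the exponent $11$ cannot be replaced by $1$. We do not determine the exact threshold for the toast, or for problems with inputs.

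\paragraph{Techniques}
The speed-up starts from the local lemma argument of \cite{GR}, which builds on \cite{CP,FG}. It shows that the undecided vertices contain long paths. The new part is that these paths must bend at every scale, which makes them too long. That bending forces length is familiar from \cite{BJ}. To measure the bending we use Thompson's metric \cite{Tho}, a duality estimate in the spirit of economic cap coverings \cite{BL}, and C\'ordoba's overlap argument for tubes \cite{Cor}.

The algorithms combine randomly shifted grids \cite{Aro} with random-priority clustering \cite{CKR}. Overlaying several hierarchies is inspired by Borel asymptotic dimension \cite{CJMST}. Height functions were used for $3$-coloring in \cite{HSW}, and the route from bounded integer flows to matchings is modeled on \cite{MU}.

\subsection{Roadmap}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:speedup} proves the speed-up. Section~\ref{sec:hier} builds the random hierarchies that Section~\ref{sec:problems} applies to coloring and matching. Section~\ref{sec:open} lists open questions. The longer proofs are in the appendices.

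\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge2$ and $m=d-1$. Distances in $\Z^d$ are in the $\ell_\infty$ norm, $\fB(x,r)$ is the closed ball, and $N_r(S)$ is the $r$-neighborhood of $S$. We write $|\cdot|$ for the $\ell_1$ norm of a vector. Paths are self-avoiding nearest-neighbor paths. Logarithms are natural.

An LCL $\Pi$ has finite sets of input and output symbols, and a translation-invariant list of allowed patterns on balls of some radius $t$. A uniform local algorithm is translation-equivariant and uses iid uniform labels in $[0,1]$. Its coding radius at $v$ is $R_v$. The event $R_v\le r$, and the output at $v$ on this event, are determined by the labels and inputs in $\fB(v,r)$. Correctness and tail bounds must hold for every input labeling. The class $\local(O(\log^*n))$ consists of the LCLs that a deterministic distributed algorithm solves in $O(\log^*n)$ rounds on large tori with $n$ vertices.

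\begin{fact}[{\cite[Sections 3 and 5]{GR}, \cite[Theorem 3.1]{GJ}, \cite{grids}}]\label{fact}
We have $\local(O(\log^*n))=\ulocal(O(\log^*1/\eps))$. This class contains maximal independent sets and colorings with sufficiently many colors in any fixed power of the grid, and tilings by boxes with all sides in $\{\ell,\ell+1\}$ for any fixed $\ell$. It contains neither perfect matching of $\Z^d$ nor $3$-coloring of $\Z^2$.
\end{fact}

By monotonicity, the convergence of $\sum_kg(2^k)^{-\nu}$ is unaffected by replacing $g(x)$ with $Cg(x^a)$ for $a>0$, or $2^k$ with another increasing geometric sequence.

\section{Speed-up Theorem for $\ulocal$}\label{sec:speedup}

\begin{theorem}\label{thm:speedup}
Let $\Pi\in\ulocal(O(\eps^{-1/m}g(1/\eps)))$. Put $\nu=1$ if $\Pi$ has no inputs, and $\nu=2$ otherwise. If $\sum_kg(2^k)^{-\nu}=\infty$, then $\Pi\in\local(O(\log^*n))$.
\end{theorem}

Fix an algorithm $\fA$ as in the hypothesis and let
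\[
U(r)=N_t(\{v:R_v>r-t\}).
\]
These sets decrease with $r$, and the event $y\in U(r)$ is determined by $\fB(y,r)$. Taking $\eps=(Cg(r^m)/r)^m$ gives $\P(R_v>r)\le(Cg(r^m)/r)^m$. So, after changing the gauge, we may assume
\begin{equation}\label{eq:tail}
\P(y\in U(r))\le(g(r)/r)^m\qquad\text{for all }r\ge1 .
\end{equation}

\subsection{Undecided Vertices Contain Long Paths}

An \emph{$r$-crossing at $x$} is a path in $U(r)\cap\fB(x,2r)$ from $\fB(x,r)$ to a vertex at distance $2r$ from $x$. The next lemma is a variant of the argument in \cite[Section 3.2]{GR}.

\begin{lemma}\label{lem:cross}
There is $\eta_0=\eta_0(d)>0$ such that, if $\Pi\notin\local(O(\log^*n))$, then for every $r$ some input gives an $r$-crossing at $0$ with probability at least $\eta_0$.
\end{lemma}
\begin{proof}
Suppose that for some $r$ this probability is below $\eta_0$ for every input. Compute a maximal set of centers at pairwise distance more than $r$. Assign each vertex to a center within distance $r$, which partitions the grid into cells.

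Extend the input on $\fB(w,10r)$ to $\Z^d$ by a fixed rule. Call the labels on this ball \emph{typical} if, conditionally on them, $\fA$ is almost surely correct. For a center $w$, let $E_w$ be the event that these labels are not typical or that there is an $r$-crossing at $w$. Then $\P(E_w)<\eta_0$. For some $\Delta=\Delta(d)$, each event depends on at most $\Delta$ cells and each cell affects at most $\Delta$ events.

Color the cells with $O(1)$ colors so that cells affecting a common event get different colors, and fix their labels one color at a time. By Markov's inequality, each cell can choose its labels so that no conditional probability of an event $E_w$ grows by a factor of more than $2\Delta$. With $\eta_0=(2\Delta)^{-\Delta}$, no $E_w$ occurs at the end.

Now each component of $U(r)$ lies in $\fB(w,2r)$ for some center $w$. Vertices with $R_v\le r-t$ keep the output of $\fA$. By typicality, the constraints involving only such vertices hold. Any other constraint is centered in the component of $U(r)$ that contains all its undecided vertices. So the components can be completed independently, and typicality shows that each has a valid completion. By Fact~\ref{fact}, all of this takes $O(\log^*n)$ rounds.
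\end{proof}

\subsection{Sparse Sets Contain No Short Paths}

The core of the proof is a statement about random sets. We write $\Z^d=\Z\times\Z^m$ and think of the first coordinate as time.

\begin{proposition}\label{prop}
There is an integer $b=b(m)\ge4$ such that for all $\Lambda\ge1$ and $\eta\in(0,1)$ there is $A$ with the following property. Put $L_j=b^j$. Let $1\ge\delta_0\ge\dots\ge\delta_N>0$, and let $U_0,\dots,U_N\subseteq\Z\times\Z^m$ be random sets such that
\begin{enumerate}
\item[(i)] $\P(y\in U_j)\le(\delta_jL_j)^{-m}$ for every $y$;
\item[(ii)] the restrictions of $U_j$ to slabs $I\times\Z^m$ are mutually independent whenever the intervals $I$ are at pairwise distance more than $6L_j$.
\end{enumerate}
A \emph{thread} is a sequence $X_0,\dots,X_{L_N}\in\Z^m$ with $|X_0|\le\Lambda L_N$ and $\sum_n|X_{n+1}-X_n|\le\Lambda L_N$, such that $(n,X_n)\in\bigcap_jU_j$ for all but at most $L_N/100$ times $n\in[0,L_N)$. A thread exists with probability at most $\eta$ in each of these cases:
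\begin{enumerate}
\item[(a)] every $U_j$ has a translation-invariant law, and $\sum_j\delta_j\ge A$;
\item[(b)] $\sum_j\delta_j^2\ge A$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:prop}; here is the idea. The points of $U_j$ are about $\delta_jL_j$ apart and are rearranged after time $L_j$. So a thread must change its velocity by about $\delta_j$ at that scale. Changes at different scales can partly cancel, and strict convexity only charges $\delta_j^2$ for each. This gives (b). But cancellation makes the thread use many directions, and a point of $U_j$ typically serves few of them. For each direction, then, $U_j$ is sparser than it looks. A convex cost function adapted to the sets, scale by scale, turns this into a charge of $\delta_j$.

\subsection{Proof of Theorem~\ref{thm:speedup}}

Suppose $\Pi\notin\local(O(\log^*n))$. Put $\zeta=5^{-d}/400$ and choose $\eta\le\eta_0/2$ so small that the following holds. Mark each vertex of $\Z^d$ with probability at most $\eta$, independently for vertices at pairwise distance more than $6$. Then the probability that some connected $k$-element set through a given vertex has more than $\zeta k$ marks is at most $2^{-k}$. This is possible because the probability is at most $C^k\eta^{\zeta k/13^d}$.

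Call a scale $s$ \emph{$\lambda$-rough} if, for every input, an $s$-crossing at $0$ with fewer than $\lambda s$ vertices exists with probability at most $\eta$. Every scale is $1$-rough. If $s$ is $\lambda$-rough, Lemma~\ref{lem:cross} gives an input with $\E|U(s)\cap\fB(0,2s)|\ge\lambda s\eta_0/2$. By \eqref{eq:tail},
\begin{equation}\label{eq:rough}
\lambda\le Cg(s)^m .
\end{equation}

\begin{claim}\label{cl:double}
There is $A'=A'(d)$ such that, if $s=b^i$ is $\lambda$-rough and $\lambda^{\nu/m}\sum_{j=i}^{i+N}g(b^j)^{-\nu}\ge A'$, then $s'=b^{i+N}$ is $2\lambda$-rough.
\end{claim}
\begin{proof}
Fix an input. Let $y\in\Z^d$ represent the box $sy+[0,s)^d$. Mark $y$ if there is an $s$-crossing at $sy$ with fewer than $\lambda s$ vertices, and put
\[
U_j=\{y:|U(sb^j)\cap\fB(sy,2s)|\ge\lambda s\},\qquad \delta_j=c\lambda^{1/m}/g(sb^j).
\]
For small $c=c(d)$, we have $\delta_0\le1$ by \eqref{eq:rough}, and (i) follows from \eqref{eq:tail} and Markov's inequality. Condition (ii) holds since $y\in U_j$ is determined by $\fB(sy,3sb^j)$. Without inputs, the laws of the $U_j$ are translation-invariant.

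If $A'$ is large, so is $N$. Then, with probability at least $1-\eta/2$, every connected set that meets $[-L_N,L_N]^d$ and has at least $L_N$ elements has at most a $\zeta$-fraction of its elements marked. Assume this, and let $\gamma$ be an $s'$-crossing at $0$ with fewer than $2\lambda s'$ vertices. The set $\fC$ of boxes visited by $\gamma$ is such a connected set.

For every $y\in\fC$, the path $\gamma$ contains an $s$-crossing at $sy$. If $y$ is unmarked, this crossing has at least $\lambda s$ vertices, and so $y\in\bigcap_jU_j$. Each vertex lies in at most $5^d$ balls $\fB(sy,2s)$, so at most $2\cdot5^dL_N$ elements of $\fC$ are unmarked. Therefore $|\fC|\le4\cdot5^dL_N$, and at most $L_N/100$ elements are marked.

Up to one of $2d$ symmetries, $\fC$ contains a path along which the first coordinate goes from at most $L_N$ to $2L_N$. Its first visits to the hyperplanes $y_1=L_N+n$ form a thread with $\Lambda=4\cdot5^d$. Apply Proposition~\ref{prop} with $\eta/(4d)$ to each symmetry. For large $A'$, the path $\gamma$ exists with probability at most $\eta$.
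\end{proof}

Start from $i_0=0$. Given that $b^{i_k}$ is $2^k$-rough, let $i_{k+1}$ be the first index at which the sum in Claim~\ref{cl:double}, with $\lambda=2^k$, reaches $A'$. It exists because the series diverges. By \eqref{eq:rough}, each term of that sum is bounded by a constant. So, for large $A'$, we have $i_{k+1}>i_k$ and
\[
\sum_{j=i_k}^{i_{k+1}}g(b^j)^{-\nu}\le(A'+C)\,2^{-k\nu/m}.
\]
Summing over $k$ shows that the series converges, a contradiction.\qed

\section{Random Hierarchies}\label{sec:hier}

The constructions in \cite{GR} lose a constant factor at each scale. Here we lose only $1+O(h/L)$ at a scale $h$, by looking to distance $L$.

\subsection{Rounding Maps}

Let $h$ divide $L$. The \emph{leader} of $x$ is the vertex with the smallest label in $x+[0,L)^d$. Let $\pi(x)$ be the unique point of $x+[0,h)^d$ congruent to the leader of $x$ modulo $h\Z^d$. For a finite set $S$, let $w(S)$ be the sum over all coordinates of the maximum minus the minimum on $S$.

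\begin{lemma}\label{lem:round}
The leader is nonconstant on $S$ with probability at most $2w(S)/L$. The map $\pi$ is nonconstant on $S$ with probability at most $3w(S)/h$. Moreover, $\E\, w(\pi(S))\le(1+4dh/L)\,w(S)$.
\end{lemma}
\begin{proof}
The leader is constant if the smallest label in the union of the windows lies in their intersection. If $w_1,\dots,w_d$ are the widths of $S$, this has probability at least $\prod_i\frac{(L-w_i)_+}{L+w_i}\ge1-2w(S)/L$.

Let $\pi'$ round every point using the leader of one fixed point of $S$. The residue of this leader is uniform. So $\pi'$ is nonconstant on $S$ with probability at most $w(S)/h$, and $\E\, w(\pi'(S))=w(S)$. If the leader is constant on $S$, then $\pi=\pi'$ there. Otherwise $w(\pi(S))\le w(\pi'(S))+2dh$.
\end{proof}

A \emph{hierarchy} consists of independent rounding maps $\pi_1,\pi_2,\dots$ with parameters $(h_j,L_j)$, where $h_j\ge2h_{j-1}$, the $L_j$ increase, and $\sum_jh_j/L_j<\infty$. Put $\sigma_j=\pi_j\circ\dots\circ\pi_1$ and $\sigma_0=\mathrm{id}$. The fibers of $\sigma_j$ are the \emph{cells of level $j$}; they form coarser and coarser partitions. The point $\sigma_j(x)$ lies in $\fB(x,2h_j)$ and is determined by $\fB(x,3L_j)$. Iterating Lemma~\ref{lem:round} gives
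\begin{equation}\label{eq:split}
\P(\sigma_j\text{ is nonconstant on }S)\le Cw(S)/h_j .
\end{equation}

\subsection{Anchors}

An edge can lie between two cells at many levels, but an LCL can absorb only a bounded number of corrections in one place. The next lemma deals with this.

\begin{lemma}\label{lem:anchor}
Let $g$ be summable and $s\ge1$ an integer. Put $K=2(48d)^2$, $h_j=sK^j$ and $L_j=h_j\lceil g(h_j)\rceil$. There are equivariant random maps $a_0=\mathrm{id},a_1,a_2,\ldots:\Z^d\to\Z^d$ such that every set $S$ of diameter at most $s$ satisfies:
\begin{enumerate}
\item[(i)] for all but at most five $t\ge1$, either $a_t=a_{t-1}$ on $S$, or both maps are constant on $S$;
\item[(ii)] the labels within distance $O(L_j)$ of $S$ determine $a_0,\dots,a_{2j}$ on $S$. They also determine an event of probability $1-O(1/h_j)$ on which $a_t$ is constant on $S$ for all $t\ge2j$.
\end{enumerate}
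On the event in (ii), we say that $S$ is \emph{settled at level $j$}.
\end{lemma}
\begin{proof}
The \emph{core} of level $j$ of a hierarchy is the set of $x$ such that $\pi_j$ is constant on $\fB(\sigma_{j-1}(x),5h_{j-1})$. It is a union of cells of level $j-1$. If it meets $S$, then $\sigma_j$ is constant on $S$, so every later core contains $S$ or misses it.

Take two independent hierarchies. Step $2j-1$ uses level $j$ of the first, and step $2j$ uses level $j$ of the second. In step $t$, put $a_t=\sigma_j$ on the relevant core and $a_t=a_{t-1}$ elsewhere. At most two steps have a core that meets $S$ without containing it. Every other step leaves the map unchanged on $S$ or makes it constant there. At most three of those steps turn a nonconstant map into a constant one. This proves (i).

Call $S$ settled at level $j$ if $a_{2j}$ and the maps $\sigma_j$ of both hierarchies are constant on $S$. Then all later $a_t$ are constant on $S$. Let $i$ be the first level at which both hierarchies have $S$ in one cell. By \eqref{eq:split}, $\P(i\ge k)=O(1/h_k)$. If a core of some level in $(i,j]$ contains $S$, then $S$ is settled at level $j$.

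Fix $x\in S$. A core of level $l$ contains $S$ whenever $\pi_l$ is constant on $\fB(x,8h_{l-1})$. By Lemma~\ref{lem:round}, this fails in both hierarchies with probability at most $(48d/K)^2=1/(2K)$, independently of the other levels. So $S$ is unsettled with probability at most
\[
O(1/h_j)+\sum_{k\le j}O(1/h_k)\,(2K)^{-(j-k)}=O(1/h_j).\qedhere
\]
\end{proof}

Suppose that an algorithm satisfies $\P(R>CL_j)\le Ch_j^{-e}$ for all $j$, where $e\ge1$. Taking the first $j$ with $Ch_j^{-e}\le\eps$ gives complexity $O(\eps^{-1/e}g(O(1/\eps)))$. Running it with the summable gauge $g(\sqrt x)$ gives $O(\eps^{-1/e}g(1/\eps))$. So it is enough to prove bounds of this form.

\subsection{Uniform Local Construction of the Toast}

A \emph{$q$-toast} is a family of finite connected \emph{pieces} such that every two vertices lie in a common piece, and the boundaries of distinct pieces are at distance more than $q$. To construct it, each vertex must find the smallest piece containing it, together with all pieces inside that piece. A problem is in $\toast$ if, for some $q$, it can be solved on every $q$-toast by labeling each piece after the pieces inside it, using a fixed translation-invariant rule \cite[Section 4.1]{GR}. The second assertion of Theorem~\ref{thm:toast} therefore follows from the first.

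To build the pieces of level $l$, we remove a thin collar around the walls of level $l$. We also cut along the boundary of the next collar, which leaves room for the pieces of the next level. A vertex stays uncovered only if it lies in a long run of consecutive collars. Appendix~\ref{app:toast} gives the details.

\section{Specific Problems}\label{sec:problems}

We now prove Theorem~\ref{thm:problems}. Together with Theorem~\ref{thm:speedup} and Fact~\ref{fact}, it gives Theorem~\ref{thm:main}.

Both lower bounds follow from Theorem~\ref{thm:speedup} and Fact~\ref{fact}. For $3$-coloring, first restrict the algorithm to a coordinate plane, encoding the labels on each fiber $\{x\}\times\Z^{d-2}$ by one label. It remains to give the algorithms, so let $g$ be summable.

\subsection{Vertex Coloring}

Apply Lemma~\ref{lem:anchor} with $s=30$. Let $\xi_T(x)$ be three times the number of steps $t\le T$ at which the parity of $|a_t(x)|$ differs from that of $|a_{t-1}(x)|$. This does not depend on the choice of origin.

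Almost surely, each difference $\xi_T(x)-\xi_T(y)$ is eventually constant. This defines a function $\xi$ up to an additive constant. Its differences are divisible by $3$. Since $a_T(x)=a_T(y)$ for large $T$, we also have $\xi(x)-\xi(y)\equiv|x-y|\pmod2$. By (i), $|\xi(x)-\xi(y)|\le15$ whenever $x$ and $y$ are within distance $30$. Hence the minimum in
\[
H(y)=\min_x\big(\xi(x)+|x-y|\big)
\]
is attained in $\fB(y,15)$.

The function $H$ is $1$-Lipschitz for $|\cdot|$ and has the parity of $\xi$. It therefore changes by exactly $1$ along every edge, and $H(y)-\xi(y)\bmod3$ is a proper coloring. The color of $y$ is known once $\fB(y,15)$ is settled. Thus $\P(R>CL_j)\le C/h_j$, as required.

\subsection{Perfect Matching}

Let $\chi(x)=(-1)^{x_1+\dots+x_d}$ and $\chi(S)=\sum_{x\in S}\chi(x)$. We tile the grid by large boxes and cancel their imbalances $\chi(B)$ by a bounded integer flow. The flow is a product of $d$ independent one-coordinate corrections. It stays undecided only where $d-1$ of them are unsettled, which explains the exponent. The last step uses the following lemma, proved in Appendix~\ref{app:box}.

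\begin{lemma}\label{lem:box}
For every $M$ there is $D$ with the following property. Let $B$ be a box with all sides at least $D$. Let $F\subseteq B$ satisfy $|F|\le M$ and $\chi(B\setminus F)=0$. Suppose that the points of $F$ are at pairwise distance more than $D$, and that each is within distance $D$ of at most one facet of $B$. Then $B\setminus F$ has a perfect matching.
\end{lemma}

Compute a tiling by boxes with sides in $\{\ell,\ell+1\}$, where $\ell$ is a large constant. Let $o(x)$ be the lowest corner of the box of $x$. Independently, take $d$ independent copies $a^1,\dots,a^d$ of Lemma~\ref{lem:anchor} with $s=6\ell$. For a box $B$, let $S_B$ be the ball of radius $3\ell$ around its lowest corner. Until the last paragraph of the proof, implicit constants depend only on $d$ and not on $\ell$.

\paragraph{The Flow}
We use the algebra of integer cubical cochains. The symbols $dx_i$ anticommute and square to zero, and for functions $f$,
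\[
dx_i\cdot f=f(\cdot+e_i)\,dx_i,\qquad df=\sum_i\big(f(\cdot+e_i)-f\big)dx_i .
\]
The graded Leibniz rule holds, and applying the differential twice gives zero. We view a $(d-1)$-cochain $F=\sum_k(-1)^{k-1}F_k\prod_{i\ne k}dx_i$ as the flow sending $F_k(x)$ units from $x-e_k$ to $x$. The coefficient of $dF$ is then the net outflow.

Let $u_k(x)=x_k\bmod2\in\{0,1\}$, so that $du_1\cdots du_d=\chi\,dx_1\cdots dx_d$. Put $c^k_{-1}=u_k$ and $c^k_t(x)=u_k(a^k_t(o(x)))$ for $t\ge0$. Define
\[
F^{t,k}=(-1)^{k-1}\,dc^1_t\cdots dc^{k-1}_t\,(c^k_{t-1}-c^k_t)\,dc^{k+1}_{t-1}\cdots dc^d_{t-1},
\qquad F=\sum_{t\ge0}\sum_{k=1}^dF^{t,k}.
\]
The flow on the edges meeting $B$ depends only on the functions $c^k_t$ on $N_2(B)$, hence on the anchors on $S_B$. If two of the $d$ copies have $S_B$ settled at level $j$, then $F^{t,k}$ vanishes on these edges for all $t>2j$ and all $k$. In particular, $F$ is well defined almost surely. By the Leibniz rule,
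\[
\sum_kdF^{t,k}=dc^1_{t-1}\cdots dc^d_{t-1}-dc^1_t\cdots dc^d_t .
\]
So $F$ has net outflow $\chi(x)$ at every $x$.

The edges between two adjacent boxes $B,B'$ are parallel and form a $(d-1)$-dimensional rectangle, their \emph{interface}. Let $\Phi(B,B')$ be the total flow through it. Then $\sum_{B'}\Phi(B,B')=\chi(B)$.

\begin{claim}
$|\Phi(B,B')|=O(1)$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:anchor}(i), each $dc^k_t$ changes at most six times on $N_2(B)$ as $t$ grows. For fixed $k$, the sum over $t$ telescopes on every interval where the other factors do not change. So, near $B$, the flow $F$ is a signed sum of $O(1)$ products $dc^1\cdots c^k\cdots dc^d$. Here each $c^i$ is either $u_i$ or a $\{0,1\}$-valued function constant on boxes. Only $O(1)$ boxes meet $N_2(B)$, so by multilinearity we may assume that each $c^i$ is $u_i$ or the indicator of a box.

Expand the product according to the direction in which each factor is differenced. In each of the $O(1)$ terms, the sum over the interface factors over the coordinates. The normal coordinate contributes at most $1$ in absolute value. In a tangential coordinate $l$, exactly one factor is differenced. If it is an indicator, its difference is supported on two values of $x_l$. If it is $u_i$ with $i\ne l$, the term vanishes. If it is $u_l$, the other factors depend on $x_l$ only through indicators of intervals, and we get an alternating sum over an interval. So every coordinate contributes at most $2$.
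\end{proof}

\paragraph{From the Flow to a Matching}
We first move $\Phi$ to large interfaces. Given adjacent $B,B'$, only $O(1)$ boxes meet the bounding box of $B\cup B'$. So, for some $c=c(d)>0$, we can choose $y\in B$ and $y'\in B'$ with every coordinate at distance more than $c\ell$ from the corresponding facet coordinates of those boxes. Walk from $y$ to $y'$, changing one coordinate at a time. The walk crosses $O(1)$ interfaces, each containing a $(d-1)$-cube of side $c\ell$. Reroute $\Phi(B,B')$ along this chain. The resulting flow $\Phi'$ is still $O(1)$, has the same net outflows, and uses only large interfaces.

Choose $M=M(d)$ with $\sum_{B'}|\Phi'(B,B')|\le M$ for all $B$. Take $D$ from Lemma~\ref{lem:box}, and then take $\ell$ large. In each interface, put $|\Phi'(B,B')|$ edges into the matching, choosing edges whose endpoint in $B$ has $\chi=\operatorname{sign}\Phi'(B,B')$. Keep them more than $D$ apart from each other and from the relative boundary of the interface. In every box $B$, the matched vertices have total sign $\chi(B)$, so Lemma~\ref{lem:box} completes the matching.

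All choices are made by fixed translation-invariant rules. Moving the origin by $e_k$ replaces every $c^k_t$ by $1-c^k_t$. This negates both $\Phi'$ and $\chi$, so the matching does not change.

The partner of $x$ is known once the tiling near $x$ is known and, for each of $O(1)$ nearby boxes $B$, two copies have settled $S_B$. By independence, at least $d-1$ copies leave $S_B$ unsettled at level $j$ with probability $O(h_j^{-m})$. The tiling has complexity $O(\log^*1/\eps)$. Thus $\P(R>CL_j)\le Ch_j^{-m}$, which finishes the proof of Theorem~\ref{thm:problems}.\qed

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item Does $\sum_k1/g(2^k)=\infty$ also suffice for the speed-up of problems with inputs? Our proof uses translation invariance to choose one cost function for the whole grid.
\item What is the least power of $\log(1/\eps)$ needed to construct a toast? The infimum lies between $1$ and $11$.
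\item Does edge $2d$-coloring obey the same test as perfect matching?
\end{enumerate}

\appendix

\section{Threads -- Proof of Proposition~\ref{prop}}\label{app:prop}

Suppose that a thread exists with probability more than $\eta$. Condition on this event and let $X$ be the lexicographically first thread. Expectations and entropies involving $X$ are conditional ones. We will bound $\sum_j\delta_j^2$, and in the invariant case $\sum_j\delta_j$, in terms of $m,\Lambda,\eta$.

The base $b$ is a large even integer, chosen at the end in terms of $m$. Constants $C$ depend only on $m$ and not on $b$. Constants $C_b$ may also depend on $b$, and constants $C'$ also on $\Lambda$ and $\eta$.

An \emph{interval of level $j$} is a set $[iL_j,(i+1)L_j)\cap\Z$. For $j\ge1$ it has $b$ \emph{children} of level $j-1$. There are $n_j=b^{N-j}$ intervals of level $j$ in $[0,L_N)$. For numbers $\tau_j\in(0,1]$, we will meet the error terms
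\begin{equation}\label{eq:err}
r_j=\frac1{n_j}\log\Big(2+\frac{\Lambda n_j}{\eta\tau_j}\Big),\qquad\text{which satisfy}\qquad \sum_j\tau_jr_j\le C'.
\end{equation}

\subsection{An Entropy Bound}

We write $H$ for Shannon entropy. We use the following standard fact: if a variable takes at most $Ce^{CR}$ values once a random integer $R\ge0$ is given, then its entropy is $O(1+\E R)$.

\begin{lemma}\label{lem:entropy}
Fix $j$. For each interval $I\subseteq[0,L_N)$ of level $j$, let $T_I$ be a function of $X$. For each possible value $t$, let $O_I(t)$ be an event of unconditional probability at most $\beta$ that is determined by $U_j\cap(I\times\Z^m)$. Let $\mathcal J$ be the set of $I$ for which $O_I(T_I)$ occurs. Then
\[
\tfrac18\log(1/\beta)\,\E|\mathcal J|\le H\big((T_I)_I\big)+n_j+\log(1/\eta).
\]
\end{lemma}
\begin{proof}
Among any set $\mathcal J_0$ of intervals, an eighth have congruent indices modulo $8$. By (ii), any given value $(t,\mathcal J_0)$ of the pair $((T_I)_I,\mathcal J)$ has conditional probability at most $\beta^{|\mathcal J_0|/8}/\eta$. Take logarithms and expectations, and use $H(\mathcal J)\le n_j$.
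\end{proof}

\subsection{The General Case}

Extend $X$ to $\Z$ by keeping it constant on both sides. Put $\phi(v)=\sqrt{1+\|v\|_2^2}-1$ and
\[
\Psi(L)=\frac1{L_N}\sum_{n\in\Z}\E\,\phi\Big(\frac{X_{n+L}-X_n}L\Big)\in[0,\Lambda].
\]
Convexity gives $\Psi(bL)\le\Psi(2L)\le\Psi(L)$. Let $\tau_j=\theta\delta_j$ for a small $\theta$. Fix $j<N$ with $\tau_jL_j\ge1$, and write $L=L_j$ and $v_n=(X_{n+L}-X_n)/L$. The Hessian of $\phi$ is at least $(1+\|v\|_2^2)^{-3/2}$, so
\[
\frac1{L_N}\sum_n\E q_n^2\le C\big(\Psi(L)-\Psi(2L)\big),\qquad q_n=\frac{|v_{n+L}-v_n|}{(1+|v_n|+|v_{n+L}|)^{3/2}} .
\]

Partition $\Z^m$ into cubes of side $\lfloor\tau_jL\rfloor$. For an offset $o\in[0,L)$, let $T_i$ be the cube containing $X_{o+iL}$. A given cube meets $U_j$ at a given time with probability at most $\theta^m$. Averaged over $o$, the cube $T_i$ does so at time $o+iL$ for at least $0.99n_j$ indices $i$. With $n=o+iL$,
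\[
H(T_{i+2}\mid T_i,T_{i+1})\le C+C\,\E\log\Big(1+\frac{|v_{n+L}-v_n|}{\tau_j}\Big)\le C\,\E\Big[1+\log(1+|v_n|+|v_{n+L}|)+\frac{q_n^2}{\tau_j^2}\Big].
\]
The first two cubes have entropy at most $Cn_jr_j$. Averaging Lemma~\ref{lem:entropy} over $o$ gives
\[
\log(1/\theta)\le C\log(2+\Lambda)+C\tau_j^{-2}\big(\Psi(L_j)-\Psi(L_{j+1})\big)+Cr_j .
\]
Choose $\theta=\theta(m,\Lambda)$ so that the left side exceeds the first term on the right by $1$. Multiply by $\tau_j^2$ and sum over $j$. The omitted levels have $\sum\tau_j^2\le3$, so $\theta^2\sum_j\delta_j^2\le C'$. This proves case (b).

\subsection{The Invariant Case}

Put $\alpha=1/(30(m+1))$ and $\kappa=\alpha\log b$. Take $b$ large enough that $\kappa\ge\log4$ and $e^{3\kappa}\le b/2$. We will choose $b$, then a small $\beta$, then a small $\theta$, all depending only on $m$. Define
\[
\tau_0=1,\qquad\tau_j=\max\{\theta\delta_j,\tau_{j-1}/2\},\qquad\fT=\sum_{j=0}^N\tau_j .
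\]
The sequence $\tau_j$ is nonincreasing and $\tau_j\ge2^{-j}$. Call $j$ \emph{active} if $0<j<N$ and $\tau_j=\theta\delta_j$. Any other $j$ strictly between $0$ and $N$ has $\tau_j=\tau_{j-1}-\tau_j$. So the inactive levels contribute at most $3$ to $\fT$. Our goal is $\fT\le C'$.

\paragraph{Cost Functions}
Let $Q=[-1,1]^m$ carry normalized Lebesgue measure $\mu$. We will choose deterministic Borel sets $G_j\subseteq Q$ inductively, with $G_j=\emptyset$ at inactive levels. For $z\in Q$ and $v\in\R^m$, put
\begin{gather*}
\psi_0=0,\qquad\psi_{j+1}=\psi_j-\tau_j1_{G_j},\qquad\phi_j(v)=\sup_{z\in Q}\big(\langle v,z\rangle-\psi_j(z)\big),\\
f_{j,v}(z)=\tau_j+\phi_j(v)+\psi_j(z)-\langle v,z\rangle .
\end{gather*}
The function $\phi_j$ is convex and $1$-Lipschitz for $|\cdot|$, and $\phi_0(v)=|v|$. We have $\inf f_{j,v}=\tau_j$, and $f_{j,v}-f_{j,v'}$ is affine.

For positive functions on $Q$, let $\rho(f,f')=\sup|\log(f/f')|$. For an affine function $\ell$, let $\|\ell\|_f=\sup|\ell|/f$. The functions $f_{j,v}-\tau_j$ and $f_{j-1,v}-\tau_{j-1}$ differ by at most $\tau_{j-1}\le2\tau_j$, so
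\begin{equation}\label{eq:log4}
\rho(f_{j-1,v},f_{j,v})\le\log4 .
\end{equation}

\paragraph{Types and Tubes}
Fix $j$ and drop it from the notation. Write $\rho(v,v')=\rho(f_v,f_{v'})$. Let $|w|_v$ be the least value of $\|\ell\|_{f_v}$ over affine $\ell$ with linear part $w$. This is a norm on $\R^m$; call its unit ball $K_v$. Directly from the definitions,
\begin{gather}
|w|_v\le|w|/\tau,\qquad\rho(v,v')\le\log(1+2|v-v'|/\tau),\label{eq:g1}\\
\rho(v,v')\le R\quad\Longrightarrow\quad|w|_{v'}\le e^R|w|_v\quad\text{and}\quad|v-v'|_v\le e^R.\label{eq:g2}
\end{gather}

Choose a maximal set of points of $\R^m$ at pairwise $\rho$-distance at least $1$, and call them \emph{types}. Assign to every $v$ a type within distance $1$. If $a\ne a'$ are types within distance $R$ of $v$, then $\|f_a-f_v\|_{f_v}\le e^R$ and $\|f_a-f_{a'}\|_{f_v}\ge e^{-R}/2$. Comparing volumes in the $(m+1)$-dimensional space of affine functions gives
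\begin{equation}\label{eq:g3}
\#\{\text{types within distance $R$ of }v\}\le Ce^{2(m+1)R}.
\end{equation}

Let $S_a=\{z:f_a(z)\le2e\tau\}$. For $z,z'\in S_a$ and $w\in K_a$, we have $|\langle w,z-z'\rangle|\le4e\tau$. The Blaschke--Santal\'o inequality says that the volumes of a symmetric convex body and its polar have product at most $C$. Hence
\begin{equation}\label{eq:g4}
\mu(S_a)\le C\tau^m/\vol(K_a).
\end{equation}

For each type $a$, let $\fN_a\subseteq\Z^m$ be a maximal set with pairwise $|\cdot|_a$-distances more than $L$. An $|\cdot|_a$-ball of radius $kL$ contains at most $(2k+1)^m$ of its points. Since $\tau L\ge1$, \eqref{eq:g1} shows that a ball of radius $L$ contains at most $CL^m\vol(K_a)$ lattice points. So $\fN_a$ has lower density at least $1/(CL^m\vol(K_a))$. A \emph{tube} is a pair $(a,x)$ with $x\in\fN_a$.

\paragraph{Good Blocks}
A \emph{block} of level $j$ is any $\Z^m$-valued sequence $\gamma$ indexed by an interval of level $j$ together with its right endpoint. For a subinterval $J=[n,n')$ of level $i\le j$, let $V_J=(\gamma(n')-\gamma(n))/L_i$ be its \emph{velocity}, and put $F_J=f_{i,V_J}$. If $J$ is a child of an interval $P$ of level $i$, define
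\[
\Gamma_P=\frac1b\sum_{J'\text{ child of }P}\phi_i(V_{J'})-\phi_i(V_P)\ge0,\qquad
Y_J=\log4+\rho(f_{i,V_J},F_P)+\log\Big(1+\frac{\Gamma_P}{\tau_i}\Big).
\]
Then $\rho(F_J,F_P)\le Y_J$ by \eqref{eq:log4}, and
\begin{equation}\label{eq:mean}
\frac1b\sum_{J'\text{ child of }P}f_{i,V_{J'}}=F_P+\Gamma_P .
\end{equation}

For a time $n$, write $Y_i(n)=Y_J$, where $J\ni n$ has level $i-1$. Call $n$ \emph{regular} for the block if $(n,\gamma(n))\in U_j$ and
\begin{equation}\label{eq:regular}
Y_{j-k+1}(n)+\dots+Y_j(n)\le\kappa k\qquad\text{for all }1\le k\le j .
\end{equation}
The block is \emph{good} if its velocity $v$ satisfies $|v|\le2^j$ and at least half of its times are regular. It \emph{follows} the tube $(a,x)$ if $v$ has type $a$ and its starting position is within $|\cdot|_a$-distance $L$ of $x$. Every block follows some tube.

Let $p_a$ be the unconditional probability that some good block on a given interval follows $(a,x)$. By invariance, it depends neither on the interval nor on $x$. All these notions use only $G_0,\dots,G_{j-1}$. The next claim says that different tubes need essentially different points of $U_j$.

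\begin{claim}\label{cl:cordoba}
$\displaystyle\sum_a\frac{p_a}{L^m\vol(K_a)}\le C_b\,\P(0\in U_j)$.
\end{claim}
\begin{proof}
Let $\gamma$ be a block on $[0,L)$ with velocity $v$. Put $f=f_{j,v}$ and $f^J=f_{j,V_J}$. Say that an interval of level $j-k$ has \emph{depth} $k$. Suppose that $P$ has depth $k$ and contains a regular time. By \eqref{eq:log4}, \eqref{eq:mean} and \eqref{eq:regular},
\begin{equation}\label{eq:anc}
f^P\ge e^{-2\kappa k}f,\qquad\text{and, if }k<j,\qquad\sum_{J\text{ child of }P}|J|f^J\le|P|\,e^{\kappa(3k+1)}f .
\end{equation}
As $e^{3\kappa}\le b/2$, the last bound shrinks by a factor of at least $2$ with each increase in depth.

If $n$ is regular, then $[0,n)$ is a disjoint union of children $J$ of intervals containing $n$. So $\sum_J|J|f^J\le2e^\kappa Lf$. The affine function $\sum_J|J|(f^J-f)$ has linear part $-(\gamma(n)-\gamma(0)-nv)$. Hence
\begin{equation}\label{eq:pos}
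|\gamma(n)-\gamma(0)-nv|_v\le bL .
\end{equation}

Now let $\gamma,\gamma'$ be good blocks with velocities $v,v'$, and put $R=\rho(v,v')$. Use primes for the functions attached to $\gamma'$. Call $n$ \emph{shared} if it is regular for both blocks and $\gamma(n)=\gamma'(n)$.

Suppose that an interval $P$ of depth $k$ has shared times $n<n''<n'$ in three different children. Write $[n,n')$ as a disjoint union of intervals $J$, each a child of a subinterval of $P$ that contains $n$ or $n'$. One of them is the child $J_0$ of $P$ containing $n''$. By \eqref{eq:anc},
\[
\sum_J|J|f^J\le4|P|e^{\kappa(3k+1)}f,\qquad\sum_J|J|f'^J\le4|P|e^{\kappa(3k+1)}f'.
\]
The two blocks have the same increment over $[n,n']$, so the two sums differ by a constant function. Taking the infimum in the first bound shows that this constant is at most $4|P|e^{\kappa(3k+1)}\tau$. Since $\tau\le f'$,
\[
\frac{|P|}b\,e^{-2\kappa(k+1)}f\le|J_0|f^{J_0}\le\sum_J|J|f^J\le8|P|e^{\kappa(3k+1)}f'.
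\]
By symmetry, $R\le\log(8b)+\kappa(5k+3)$.

So, for $k<k^*:=(R-\log(8b)-3\kappa)/(5\kappa)$, each interval of depth $k$ has at most two children containing shared times. By \eqref{eq:g1}, $R\le\log(1+4^{j+1})$, which gives $k^*\le j$. As $2/b\le b^{-1/2}$, the number of shared times is at most
\begin{equation}\label{eq:shared}
L(2/b)^{\max\{k^*,0\}}\le C_bLe^{-R/(10\alpha)}=C_bLe^{-(3m+3)R}.
\end{equation}

For each tube $(a,x)$ with $x\in[-M,M]^m$ that is followed by a good block, choose one such block. Let $Z$ be the number of these tubes. By \eqref{eq:g3}, only finitely many types can occur.

Fix a chosen block $\gamma$ with tube $(a,x)$, and an integer $R\ge0$. Consider the tubes $(a',x')$ whose chosen block $\gamma'$ shares a time $n$ with $\gamma$ and has $\rho(v,v')\in[R,R+1)$. By \eqref{eq:g3}, there are at most $Ce^{2(m+1)R}$ choices of $a'$. From $\gamma(n)=\gamma'(n)$, \eqref{eq:pos} and \eqref{eq:g2}, we get $|x-x'|_{a'}\le C_be^RL$. This leaves at most $C_be^{mR}$ choices of $x'$. Multiplying by \eqref{eq:shared} and summing over $R$, the total number of times that $\gamma$ shares with chosen blocks is at most $C_bL$.

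Let $\omega(n,y)$ count the chosen blocks for which $n$ is regular and $\gamma(n)=y$. Then $\sum\omega\ge ZL/2$ and $\sum\omega^2\le C_bZL$. By Cauchy--Schwarz, the support of $\omega$ has at least $ZL/C_b$ points. By \eqref{eq:pos}, it lies in $U_j\cap([0,L)\times[-M-M_0,M+M_0]^m)$, with $M_0$ independent of $M$. Take expectations, divide by $L(2M)^m$, and let $M\to\infty$.
\end{proof}

\paragraph{Choosing $G_j$}
At an active level, call a type \emph{dense} if $p_a>\beta$ and \emph{sparse} otherwise. Put
\[
G_j=Q\setminus\bigcup_{a\text{ dense}}S_a .
\]
By \eqref{eq:g4}, Claim~\ref{cl:cordoba} and (i), the removed set has measure at most $C_b(\tau_jL_j)^m\,\P(0\in U_j)/\beta\le C_b\theta^m/\beta$. We choose $\theta$ so that $\mu(G_j)\ge1/2$.

Always $\phi_{j+1}\le\phi_j+\tau_j$. If $v$ has dense type, then $f_{j,v}>2\tau_j$ on $G_j$, and so $\phi_{j+1}(v)=\phi_j(v)$.

Now pick a uniformly random time in $[0,L_N)$, independent of everything else. Let $I_j$ be the interval of level $j$ containing it. Let $V_j,F_j,\Gamma_j,Y_j$ be the corresponding quantities for the thread $X$. Then $\E|V_j|\le\Lambda$. Consider
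\[
\mathcal P_j=\E\,\phi_j(V_j)+\int\psi_j\,d\mu .
\]
We have $\mathcal P_0\le\Lambda$. Averaging the supremum that defines $\phi_N$ over $z$ gives $\mathcal P_N\ge0$. Also $\E\phi_{j+1}(V_{j+1})=\E\phi_{j+1}(V_j)-\E\Gamma_{j+1}$. With $\fG=\sum_{j=1}^N\E\Gamma_j$, summing the increments of $\mathcal P_j$ gives
\begin{equation}\label{eq:budget}
\frac{\fT-3}2+\fG\le\Lambda+\sum_{j\text{ active}}\tau_j\,\P(V_j\text{ has sparse type}).
\end{equation}
It remains to show that the thread rarely has sparse type. We first bound $\fY=\sum_{j=1}^N\tau_j\E Y_j$.

\begin{claim}\label{cl:jumps}
$\fY\le C(\fT+\fG+\Lambda)$.
\end{claim}
\begin{proof}
Let $\fD(f)$ be the maximum of $|\det(\ell_0,\dots,\ell_m)|$ over affine functions with $\|\ell_k\|_f\le1$. The determinant is that of their coefficient vectors. Put $\Delta_j=\log\fD(F_j)$. Since $\tau_j\le F_j\le1+2|V_j|+\fT$, we have $\Delta_0\ge0$ and $\E\Delta_j\le C(\Lambda+\fT)$.

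Fix $j\ge1$. Put $f=F_j$, $f'=f_{j,V_{j-1}}$, $\ell=f'-f$ and $k=1+\|\ell\|_f$, so that $f'\le kf$. Take $\ell_0,\dots,\ell_m$ attaining $\fD(f')$, and write $\ell=\sum_ic_i\ell_i$. All these affine functions have $\|\cdot\|_f\le k$. Hence $M:=k^{m+1}\fD(f)/\fD(f')\ge1$, and replacing $\ell_i$ by $\ell$ in the determinant shows $|c_i|\le M$. Thus $f\le(m+2)Mf'$, and $\rho(f,f')\le\log((m+2)kM)$. Together with \eqref{eq:log4}, this gives
\begin{equation}\label{eq:Y}
Y_j\le C(k+\Gamma_j/\tau_j)+\Delta_j-\Delta_{j-1}.
\end{equation}

To bound $k$, condition on $X$ and $I_j$, which fixes $f$. Choose $z_0,\dots,z_m\in Q$ for which the vectors $(1,z_i)/f(z_i)$ have at least half the largest possible absolute determinant. By Cramer's rule, $\|\ell\|_f\le2\sum_i|\ell(z_i)|/f(z_i)$. Since $|\ell|\le f'+f$, \eqref{eq:mean} bounds the conditional mean of each summand by $2+\Gamma_j/\tau_j$. So $\E k\le C(1+\E\Gamma_j/\tau_j)$.

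Multiply \eqref{eq:Y} by $\tau_j$, take expectations, and sum. As $\tau_j$ is nonincreasing, summation by parts bounds the $\Delta$ terms by $C(\Lambda+\fT)$.
\end{proof}

\begin{claim}\label{cl:good}
$\displaystyle\sum_{j=1}^N\tau_j\,\P(\text{the block of $X$ on $I_j$ is not good})\le\frac{\fT}{50}+\frac{2\fY}\kappa+\Lambda$.
\end{claim}
\begin{proof}
Put $W_0=0$ and $W_j=\max\{W_{j-1}+Y_j-\kappa,0\}$. Condition \eqref{eq:regular} holds at the random time exactly when $W_j=0$. Moreover, $\kappa1_{W_j>0}\le Y_j+W_{j-1}-W_j$. Summation by parts gives $\sum_j\tau_j\P(W_j>0)\le\fY/\kappa$. By Markov's inequality, the block is not good with probability at most $2(1/100+\P(W_j>0))+\Lambda2^{-j}$.
\end{proof}

\begin{claim}\label{cl:sparse}
$\displaystyle\sum_{j\text{ active}}\tau_j\,\P(\text{the block of $X$ on $I_j$ is good and has sparse type})\le\frac{C(\fT+\fY)+C'}{\log(1/\beta)}$.
\end{claim}
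\begin{proof}
Fix an active $j$. For each interval $I$ of level $j$, let $T_I$ be a tube followed by $X$ on $I$, chosen by a fixed rule. Let $O_I(t)$ be the event that $t$ has sparse type and some good block on $I$ follows $t$. We apply Lemma~\ref{lem:entropy}.

By \eqref{eq:g1} and \eqref{eq:g3}, the first tube has entropy at most $Cn_jr_j$. Let $I,I'$ be consecutive intervals, and suppose that $T_I=(a,x)$ and $R=\lceil\rho(F_I,F_{I'})\rceil$ are given. There are at most $Ce^{CR}$ choices for the next type $a'$. By \eqref{eq:g2}, the next position is within $|\cdot|_{a'}$-distance $Ce^RL_j$ of $x+L_ja$. Therefore
\[
H(T_{I'}\mid T_I)\le C\big(1+\E\rho(F_I,F_{I'})\big).
\]

Bound $\rho(F_I,F_{I'})$ by the sum of the $Y_J$ along the two chains from $I$ and $I'$ to their smallest common ancestor. Each interval $J$ is used at most twice, once for each of its endpoints. So Lemma~\ref{lem:entropy} bounds $\log(1/\beta)$ times the probability in the claim by
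\[
C\Big(1+\sum_{i>j}b^{-(i-1-j)}\,\E Y_i+r_j\Big).
\]
Multiply by $\tau_j$ and sum, using $\tau_j\le2^{i-j}\tau_i$, $b\ge4$ and \eqref{eq:err}.
\end{proof}

\paragraph{Conclusion}
The constants $C$ in Claims~\ref{cl:jumps} and~\ref{cl:sparse} do not depend on $b$ or $\beta$. Choose $b$ so that $\kappa$ is large, and then choose $\beta$ small. The last three claims bound the sum in \eqref{eq:budget} by $\fT/4+\fG+C'$. Hence $\theta\sum_j\delta_j\le\fT\le C'$, which proves case (a).\qed

\section{Uniform Construction of the Toast -- Proof of Theorem~\ref{thm:toast}}\label{app:toast}

We first show how to keep pieces both connected and separated.

\begin{lemma}\label{lem:close}
There is $D=D(q,d)$ such that every finite $Y\subseteq\Z^d$ has a superset $Y'\subseteq N_D(Y)$ whose components are at pairwise distance more than $q$.
\end{lemma}
\begin{proof}
While two components contain vertices $y,y'$ within distance $q$, join these by a shortest path. The process ends, since each step merges components.

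We claim that if an added vertex $x$ is at distance more than $kq$ from $Y$, then its component contains at least $2^k$ vertices of $\fB(x,kq)$. This is trivial for $k=0$. Otherwise, $x$ was added between vertices $y,y'\in\fB(x,q)$ of different components, both at distance more than $(k-1)q$ from $Y$, and induction applies to each. So $2^k\le(2kq+1)^d$, which bounds $k$.
\end{proof}

\paragraph{The Construction}
Put $s=D+q+1$. Take a hierarchy with $h_j=((j+j_0)!)^2$ and $L_j=h_{j+1}$, where $j_0$ is so large that $h_0\ge10s$ and $h_j>10h_{j-1}$. Let $W_j$ be the set of vertices with a neighbor in a different cell of level $j$. These sets decrease with $j$. For $l\ge2$, the \emph{collar} is
\[
T_l=\{x:\pi_l\circ\pi_{l-1}\text{ is nonconstant on }\fB(\sigma_{l-2}(x),5h_{l-2})\}.
\]
It is a union of cells of level $l-2$, and it contains $N_{h_0-1}(W_l)$. Let $\partial T_l\subseteq W_{l-2}$ be the set of endpoints of the edges leaving $T_l$. Put
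\[
Z_l=N_s(T_l)\cup N_{3s}(\partial T_{l+1}).
\]
Inside each cell of level $l$, apply Lemma~\ref{lem:close} to the complement of $Z_l$, using a translation-invariant rule. The resulting components are the \emph{pieces of level $l$}.

These pieces are at distance more than $q+1$ from $T_l$, and more than $3s-D$ from $\partial T_{l+1}$. In particular, they stay inside their cells and are at pairwise distance more than $q$.

Let $x'$ be a vertex of a piece of level $l'>l$ with a neighbor outside that piece. Then $x'$ is within distance $s+1$ of $\partial T_{l'}$, or within distance $3s+1$ of $\partial T_{l'+1}$. If $l'=l+1$ and the first case holds, the distance from $x'$ to every piece of level $l$ exceeds $2s-D-1>q$. In all other cases, $x'\in N_{3s+1}(W_l)\subseteq T_l$, with the same conclusion.

So the boundaries are separated, and each piece is contained in or disjoint from each piece of higher level. Also, a piece containing an outside neighbor of a piece $P$ has a higher level than $P$, and so contains $P$. Once every vertex is covered, it follows that every finite path lies in a piece, and we have a $q$-toast.

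\paragraph{Uniform Complexity}
Fix $x$. Let $i$ be the first level at which $\sigma_i$ is constant on $\fB(x,h_0)$. By \eqref{eq:split}, $\P(i\ge l)=O(1/h_{l-1})$. If no piece of level at most $k$ covers $x$, then $x\in Z_l$ for all $2\le l\le k$. For $l\ge i+2$, this forces $x\in T_l$.

Put $B_l=\fB(\sigma_{l-1}(x),5h_{l-1})$ and $\omega_l=\max\{w(\pi_l(B_l)),h_l\}\le2dh_l$. The set $S=\pi_{l-1}(B_{l-1})$ lies in $B_l$, and $x\in T_l$ exactly when $\pi_l$ is nonconstant on $S$. Condition on the levels below $l$. We claim that
\begin{equation}\label{eq:super}
\E\big[\omega_l1_{x\in T_l}\big]\le\Big(1+C\frac{h_{l-1}}{h_l}+C\frac{h_l}{L_l}\Big)\omega_{l-1}.
\end{equation}

The leader is nonconstant on $B_l$ with probability $O(h_{l-1}/L_l)$. This event contributes $O(\omega_{l-1}h_l/L_l)$. Otherwise $\pi_l$ agrees on $B_l$ with rounding to a uniformly shifted grid. Such a grid cuts the coordinates independently. It cuts a coordinate of $S$ with probability equal to the width of $S$ in that coordinate divided by $h_l$, and a coordinate of $B_l$ with probability $10h_{l-1}/h_l$. If it cuts $S$, then $\omega_l$ is $h_l$ times the number of coordinates in which it cuts $B_l$. So this case contributes at most $(1+10dh_{l-1}/h_l)\,w(S)$, and \eqref{eq:super} follows.

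The factors in \eqref{eq:super} have a bounded product. Hence, given the levels up to $i+1$, the vertex $x$ lies in all of $T_{i+2},\dots,T_k$ with probability $O(h_{i+1}/h_k)$. The probability that $x$ is uncovered after level $k$ is therefore at most
\[
O\Big(\frac1{h_{k-2}}+\sum_{i\le k-2}\frac1{h_{i-1}}\cdot\frac{h_{i+1}}{h_k}\Big)=O(k^5/h_k).
\]
This tends to zero, so every vertex is covered almost surely.

All pieces in the cell of level $k$ containing $x$ are determined within radius $O(L_{k+1})=O(h_{k+2})$. Take the first $k$ for which the last bound is at most $\eps$. Then $k=O(\log1/\eps)$ and $h_{k+2}=O(k^6h_{k-1})=O(k^{11}/\eps)$.\qed

\section{Matching a Punctured Box -- Proof of Lemma~\ref{lem:box}}\label{app:box}

We first weight the edges of $B$. For each direction $i$ and each of its two ends, form a matching by pairing consecutive layers perpendicular to $e_i$, starting from that end. If a layer is left over, match it along a Hamiltonian path. Each of these $2d$ matchings misses at most one vertex.

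Give each matching weight $1/(2d)$, and put $c=1/(8d^2)$. Whenever two $e_i$-edges of a matching in direction $i$ are opposite sides of a unit square, move weight $c$ from each of them to the other two sides. Every edge of $B$ receives weight in this way, because its layer in another direction is paired in one of the two matchings for that direction. An edge of a matching loses at most $2(d-1)c$ from that matching's weight. So every edge ends with weight at least $c$. The vertex sums are at most $1$, and their total deficiency is at most $1$.

Suppose that $B\setminus F$ has no perfect matching. Let $N(S)$ denote the set of neighbors of $S$ in $B$. By Hall's theorem there is a \emph{violator}: a set $S\subseteq B\setminus F$ on which $\chi$ is constant, with $|N(S)\setminus F|<|S|$. Let $k$ be the number of edges of $B$ leaving $S\cup N(S)$. The weights give $|N(S)|\ge|S|-1+ck$, so $k\le M_1:=(M+1)/c$.

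In each direction, all but at most $M_1$ layers of $B$ contain none of these edges. Such a layer lies entirely inside or entirely outside $S\cup N(S)$. Layers in different directions intersect, so for $D>M_1$ all these layers lie on the same side. The other side has at most $M_2:=M_1^d$ vertices. If the small side is the complement of $S\cup N(S)$, consider the vertices of the opposite sign outside $F\cup N(S)$. They form a violator, because $\chi(B\setminus F)=0$. In both cases there is a violator with at most $M_2$ vertices.

Let $S$ now be a smallest violator. It is connected under the relation of having a common neighbor, so $S\cup N(S)$ has diameter at most $2M_2+2$. For large $D$, the set $N(S)$ contains at most one point of $F$. If it contains none, one of $S\pm e_1$ lies in $B$, so $|N(S)|\ge|S|$. If it contains one, there is a direction $i$ in which both $S+e_i$ and $S-e_i$ lie in $B$, so $|N(S)|\ge|S|+1$. In both cases $S$ is not a violator, a contradiction.\qed

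\end{document}
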